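# The Hayashi–Yoshida estimator for a semimartingale with jumps observed at endogenous times

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Hayashi–Yoshida estimator of the quadratic covariation of a bivariate Itô semimartingale with jumps of arbitrary activity. Its components are observed at stopping times that may depend on the process in any way. We first determine the rate of convergence. Under a tightness assumption on the durations, we then give conditions that are sufficient for a stable central limit theorem. For non-degenerate volatility they are also necessary for its conditional form. This extends the theorem of Bibinger and Vetter (2015) from exogenous to endogenous sampling. Exit times from irregular price grids are treated explicitly, and in dimension one we obtain the limit conjectured by Vetter and Zwingmann (2017).

*Keywords:* asynchronous observations, co-jumps, endogenous times, quadratic covariation, stable convergence

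## 1 Introduction

The error of realized covariance under regular sampling is well understood, even when the process jumps. By Jacod and Protter (1998) and Jacod (2008), it converges stably to the sum of a mixed normal term and a series with one term for each jump. Two assets are rarely traded at the same instants, and Hayashi and Yoshida (2005) therefore proposed to sum the products of increments over all overlapping intervals. For continuous processes, the limit theory of this HY-estimator is developed in Hayashi and Yoshida (2011) and Bibinger (2011). Bibinger and Vetter (2015) proved the central limit theorem with jumps, assuming continuous coefficients and observation times independent of the process. Related functionals are studied by Martin and Vetter (2019) and Martin (2019).

Independence is restrictive, since price movements, and jumps in particular, trigger trades. For continuous univariate processes, endogenous times are covered by Fukasawa (2010), Fukasawa and Rosenbaum (2012) and Li et al. (2014). Potiron and Mykland (2017) treat the HY-estimator for continuous processes in a hitting boundary model. They comment on added Poisson jumps and leave infinitely many jumps aside.

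Less is known about the contribution of jumps. Vetter and Zwingmann (2017) find it for one process with deterministic characteristics and finitely many jumps, observed at exit times from a regular grid. They conjecture the form of the limit for random characteristics and irregular grids, and explain why their method does not reach infinite activity. Koike (2016) considers pre-averaging and restricts the dependence between times and jumps. Guo (2026) allows each duration to be fixed at the preceding observation, for test functions that exclude the square.

This paper treats arbitrary stopping times and arbitrary jump activity together. The rate is governed by the durations and by the delay with which jumps are observed (Theorem 2.2). The main result, Theorem 3.3, is a stable limit theorem with a converse. It requires no continuity of the coefficients, and its condition on the jumps concerns one jump at a time. We verify the conditions for exogenous times, which recovers the theorem of Bibinger and Vetter under weaker assumptions, and for asynchronous exit times from irregular grids. Estimation of the limit law is not addressed.

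Several tools have known origins. The error is written as a stochastic integral as in Hayashi and Yoshida (2011), and its continuous part is handled as in Jacod (1997). Conditional forms of stable convergence appear in Crimaldi, Letta and Pratelli (2007). That jumps sample time averages is the principle of Wolff (1982); see also Kushner (2000), and Guo (2026) for a density argument like the one in Appendix D. Appendix E uses the convexity argument behind the estimates of Krylov (1980).

Section 2 introduces the setting and finds the rate. Section 3 contains the limit theorem, and Section 4 the two classes of schemes. All proofs are in the Appendix.

## 2 The baseline question: the rate under arbitrary stopping times

### 2.1 The model, the HY-estimator and notation

On a filtered probability space $(\Omega,\mathcal F,(\mathcal F_t),\mathbb P)$ satisfying the usual conditions, let $X=(X^{(1)},X^{(2)})^\top$ be an Itô semimartingale,
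$$X_t=X_0+\int_0^t b_s\,ds+C_t+\int_0^t\!\!\int_{|x|\le1}x\,(\mu-\nu)(ds,dx)+\int_0^t\!\!\int_{|x|>1}x\,\mu(ds,dx).$$
Here $C$ is the continuous martingale part, with $d\langle C\rangle_s=c_s\,ds$, and the jump measure $\mu$ has compensator $\nu(ds,dx)=F_s(dx)\,ds$. Let $(S_p)_{p\ge1}$ be stopping times with disjoint graphs that enumerate the jumps.

**Assumption 2.1.** There are stopping times $\theta_j\uparrow\infty$ and finite functions $e_j$, with $e_j(\varepsilon)\to0$ as $\varepsilon\to0$, such that for $s<\theta_j$ and $0<\varepsilon\le1$
$$|b_s|+|c_s|\le j,\qquad \int(|x|^2\wedge\varepsilon^2)\,F_s(dx)\le e_j(\varepsilon).$$
We call $X$ *elliptic* if in addition $|c_s^{-1}|\le j$ for $s<\theta_j$.

The second bound follows from the usual domination of the jump coefficient by a function $\gamma$ with $\int(1\wedge\gamma^2)\,d\lambda<\infty$. Assumption 2.1 is in force throughout.

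At stage $n$, component $l$ is observed at stopping times $0=t^{(l)}_0<t^{(l)}_1<\dots\uparrow\infty$. Its observation intervals are $I^{(l)}_i=(t^{(l)}_{i-1},t^{(l)}_i]\cap(0,1]$, and its increments are $\Delta_iX^{(l)}$. The largest interval length $\pi_n$ is always assumed to tend to zero in probability. The HY-estimator is
$$HY^n_t=\sum_{t_i^{(1)}\vee t_j^{(2)}\le t}\Delta_iX^{(1)}\,\Delta_jX^{(2)}\,1_{\{I^{(1)}_i\cap I^{(2)}_j\ne\emptyset\}},\qquad t\le1 .$$
Let $\overline{HY}^n_t$ be the same statistic when both components receive an additional observation at $t$, and set
$$Z^n_t=\sqrt n\,\big(\overline{HY}^n_t-[X^{(1)},X^{(2)}]_t\big).$$

Write $l'=3-l$. For $s\in(0,1]$, take the observation interval of component $l$ that contains $s$. The *window* $(L^{(l)}_s,U^{(l)}_s]$ is the union of the intervals of component $l'$ that meet it. The process $L^{(l)}$ is adapted and left-continuous, and $U^{(l)}_T$ is a stopping time whenever $T$ is. Both endpoints are within $2\pi_n$ of $s$. Moreover,
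$$u\in(L^{(l)}_s,U^{(l)}_s]\iff s\in(L^{(l')}_u,U^{(l')}_u].\tag{2.1}$$
For a bivariate càdlàg process $\Xi$, let $Y^n(\Xi)$ be the predictable process with components
$$Y^{n,(l)}(\Xi)_s=\sqrt n\,\big(\Xi^{(l')}_{s-}-\Xi^{(l')}_{L^{(l)}_s}\big).$$
Integrating by parts in each product of increments and summing gives
$$Z^n_t=\int_0^tY^n(X)_s\cdot dX_s.\tag{2.2}$$

### 2.2 The rate

Two quantities describe the scheme. For $t\le1$ and $\varepsilon\in(0,\infty]$, set
$$A_n(t)=n\sum_{l}\int_0^t(s-L^{(l)}_s)\,ds,\qquad D_n(\varepsilon)=n\sum_l\sum_{s\le1,\ |\Delta X_s|\le\varepsilon}(\Delta X^{(l)}_s)^2\,(U^{(l)}_s-s).$$
By (2.1), $A_n(1)$ is $n$ times the sum of $|I^{(1)}_i||I^{(2)}_j|$ over overlapping pairs. It lies between $1/2$ and $3$ times $n\sum_{l,i}|I^{(l)}_i|^2$. The quantity $D_n$ weights each squared jump by the time until its window closes.

**Theorem 2.2.** *If $A_n(1)+D_n(\infty)=O_P(1)$, then $\sup_{t\le1}|Z^n_t|=O_P(1)$. If $X$ is elliptic, the converse holds as well.*

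The factor $n$ is only a normalization and may be replaced by any sequence tending to infinity. The theorem therefore determines the rate for every scheme.

**Example 2.3.** Let $X^{(1)}=X^{(2)}$ be the sum of a Brownian motion and a Poisson process with first jump time $S$. Observe it at the times $i/n$, except during $(S,S+n^{-1}\log n)$. The conditions that Bibinger and Vetter impose on the durations still hold. On $\{S<1\}$, however, $D_n(\infty)$ has order $\log n$ and $Z^n_1$ has order $\sqrt{\log n}$. With endogenous times, the response to jumps must be controlled separately. ∎

## 3 Asymptotics for endogenous sampling schemes

We call a sequence of continuous processes *C-tight* if it is tight in $C[0,1]$. The standing assumption is a uniform version of the criterion in Theorem 2.2.

**Assumption 3.1.**

(i) The processes $A_n$ are C-tight.

(ii) $D_n(\infty)=O_P(1)$, and $\lim_{\varepsilon\to0}\limsup_n\mathbb P(D_n(\varepsilon)>\eta)=0$ for every $\eta>0$.

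From now on $Y^n=Y^n(C)$. The error due to the continuous martingale part is $N^n=\int Y^n\cdot dC$. A jump at $S_p\le1$ contributes
$$\xi^n_p=\sqrt n\sum_l\Delta X^{(l)}_{S_p}\Big(C^{(l')}_{U^{(l)}_{S_p}}-C^{(l')}_{L^{(l)}_{S_p}}\Big).$$

**Condition 3.2.** The following sequences converge in probability:

(i) $\int_0^tY^n_s\,ds$, for each $t\le1$;

(ii) $\langle N^n\rangle_t=\int_0^t(Y^n_s)^\top c_sY^n_s\,ds$, for each $t\le1$;

(iii) $\mathbb E[\Psi e^{iu\xi^n_p}1_{\{s<S_p\le1\}}\mid\mathcal F_s]$, for each $p$, $u\in\mathbb R$, $s<1$ and bounded random variable $\Psi$.

Under Assumption 3.1, these limits have the following form, as shown in Appendix C.

- The limit in (i) is $\int_0^tm_s\,ds$ for a predictable $m$ with $\int_0^1|m_s|^2ds<\infty$.
- The limit $V$ in (ii) is continuous, and $\widetilde V_t=V_t-\int_0^tm_s^\top c_sm_s\,ds$ is increasing.
- By (iii), $\xi^n_p$ converges stably on $\{S_p\le1\}$ to a random probability measure $\Phi_p$.

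Extend the probability space so that, given $\mathcal F$, it carries a standard Brownian motion $W'$ and variables $\xi_p\sim\Phi_p$, all independent. Define
$$Z_t=\int_0^tm_s\cdot dX_s+W'_{\widetilde V_t}+\lim_{\varepsilon\to0}\sum_{S_p\le t,\ |\Delta X_{S_p}|>\varepsilon}\big(\xi_p-m_{S_p}\cdot\Delta X_{S_p}\big).\tag{3.1}$$

**Theorem 3.3.** *Let Assumptions 2.1 and 3.1 hold.*

*(a) Under Condition 3.2, the limit in (3.1) exists in probability. For all $0\le s<t\le1$, bounded $\Psi$ and bounded continuous $f$,*
$$\mathbb E[\Psi f(Z^n_t-Z^n_s)\mid\mathcal F_s]\xrightarrow{\ \mathbb P\ }\widetilde{\mathbb E}[\Psi f(Z_t-Z_s)\mid\mathcal F_s].\tag{3.2}$$
*Moreover, jointly for finitely many $t$ and $\mathcal F$-stably in law,*
$$\sqrt n\,\big(HY^n_t-[X^{(1)},X^{(2)}]_t\big)\longrightarrow Z_t .$$

*(b) Conversely, let $X$ be elliptic. If the left side of (3.2) converges in probability for all $s,t,\Psi,f$, then Condition 3.2 holds.*

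Endogeneity has two effects. It creates the bias $\int m\cdot dX$, and the jump terms need not be mixed normal. Their conditional independence is a conclusion of the theorem. The converse needs the conditional form (3.2). Indeed, if a fresh coin toss for each $n$ selects one of two schemes with different limits, the error still converges stably, although Condition 3.2 fails.

**Remark 3.4.** The boundedness contained in Assumption 3.1 is necessary for the rate, by Theorem 2.2. The two remaining requirements cannot be dropped either. Take $X^{(1)}=X^{(2)}$ and start from the times $i/n$.

First let the process be a Brownian motion and delete the observations in $(1/2,1/2+n^{-1/2})$. Then $A_n(1)$ stays bounded, but the limit acquires a centred $\chi^2_1$ jump at $1/2$.

Next add independent compensated Poisson processes with jump sizes $\varepsilon_k$ and rates $\lambda_k\to\infty$, where $\sum\lambda_k\varepsilon_k^2<\infty$. Let $k=k(n)$ grow slowly enough, and suspend observation for a time $(n\lambda_k\varepsilon_k^2)^{-1}$ after each jump of the $k$-th process. This affects neither Assumption 3.1(i), nor the boundedness of $D_n(\infty)$, nor the limits in Condition 3.2. Yet each of about $\lambda_kt$ jumps adds a centred normal term of variance about $4/\lambda_k$, so the limit gains an independent $N(0,4t)$ term. ∎

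Condition 3.2(iii) can be checked through an ordinary law of large numbers in time. Vectors in the next statement take values in closed subsets of Euclidean spaces.

**Proposition 3.5.** *Let Assumption 3.1 hold, and fix $p$ and $u$. Suppose that on $\{S_p\le1\}$*
$$\mathbb E[e^{iu\xi^n_p}\mid\mathcal F_{S_p}]=g(\chi^n_{S_p},\kappa)+o_P(1).$$
*Here $g$ is bounded and continuous, $\kappa$ is an $\mathcal F_{S_p}$-measurable vector, and the $\chi^n$ are predictable processes that are tight under $\mathbb P\otimes ds$. Suppose also that for all $t$ and $y$*
$$\int_0^tg(\chi^n_s,y)\,ds\xrightarrow{\ \mathbb P\ }\int_0^t\bar g_s(y)\,ds,$$
*where $\bar g$ is bounded, predictable and continuous in $y$. Then Condition 3.2(iii) holds for these $p$ and $u$, with $\int e^{iux}\Phi_p(dx)=\bar g_{S_p}(\kappa)$.*

## 4 Asymptotics for two classes of sampling schemes

In this section $c$ is càdlàg. It may jump infinitely often, also together with $X$.

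### 4.1 Exogenous observation times

Times independent of $X$ become $\mathcal F_0$-measurable after an initial enlargement of the filtration. Define $2\times2$ matrices $\Lambda^\mp_s$ and a quadratic form $q$ by
$$\Lambda^{-,lk}_s=n\big(s-L^{(l)}_s\vee L^{(k)}_s\big),\qquad\Lambda^{+,lk}_s=n\big(U^{(l)}_s\wedge U^{(k)}_s-s\big),\qquad q(x,a,\Lambda)=\sum_{l,k}x^{(l)}x^{(k)}a^{l'k'}\Lambda^{lk}.$$

**Assumption 4.1.** The observation times are $\mathcal F_0$-measurable, and the following limits hold in probability for each $t$.

(i) $A_n(t)\to A(t)$ and $A_n'(t):=2\int_0^t\Lambda^{-,12}_sds\to A'(t)$, with $A$ and $A'$ continuous.

(ii) $\int_0^tf(\Lambda^-_s,\Lambda^+_s)\,ds\to\int_0^t\int f\,d\Pi_s\,ds$ for all bounded continuous $f$, with an $\mathcal F_0$-measurable probability kernel $\Pi$. If $c$ is continuous, this is required only for functions of $\Lambda^-+\Lambda^+$.

**Theorem 4.2.** *Under Assumption 4.1, Assumption 3.1 and Condition 3.2 hold with $m=0$ and*
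$$V_t=\int_0^tc^{11}_sc^{22}_s\,dA(s)+\int_0^t(c^{12}_s)^2\,dA'(s).$$
*The law $\Phi_p$ is the mixture under $\Pi_{S_p}$ of centred normal laws with variance*
$$q(\Delta X_{S_p},c_{S_p-},\Lambda^-)+q(\Delta X_{S_p},c_{S_p},\Lambda^+).$$

**Remark 4.3.** This contains Theorem 4.4 of Bibinger and Vetter (2015), in the numbering of the first arXiv version. In their notation, $A_n=G_n+F_n$ and $A_n'=G_n+2H_n$ up to $O(n\pi_n^2)$. Here $H_n$ multiplies the previous-tick and next-tick lengths at the same refresh time, as in Bibinger (2011). Their Assumption 4.3(ii) for $k=1,2$ gives convergence of the first two moments in Assumption 4.1(ii), and hence convergence in probability. Their conditions for $k\ge3$ and the differentiability of the limits are not needed, and their moment bounds on the mesh serve only to ensure $n\pi_n^2\to0$. The separate roles of $c_{S_p-}$ and $c_{S_p}$ are familiar from Jacod (2008) and Martin (2019). ∎

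### 4.2 Exit times from irregular grids

Let $\mathbb G^{(l)}_n\subset\mathbb R$ be deterministic grids. At time $t^{(l)}_i$, let $z$ be the grid point nearest to $X^{(l)}_{t_i^{(l)}}$, the lower one in case of a tie. We call $z$ the current *level* and write $z^-<z<z^+$ for its neighbours. The next observation is
$$t^{(l)}_{i+1}=\inf\{t>t^{(l)}_i:X^{(l)}_t\notin(z^-,z^+)\}.\tag{4.1}$$
On continuous paths this is the hitting scheme of Fukasawa and Rosenbaum (2012). Rounding after an overshoot, as in Robert and Rosenbaum (2011), prevents the times from accumulating.

Fix $K_0\ge1$. Let $\mathcal G$ be the set of two-sided infinite grids whose cells have lengths in $[1/K_0,K_0]$. It is a compact metric space under local Hausdorff convergence.

**Assumption 4.4.** The magnified grids $\mathbb G^{(l)}_n(x)=\sqrt n(\mathbb G^{(l)}_n-x)$ belong to $\mathcal G$. There are probability kernels $\Gamma^{(l)}$ such that, for every bounded interval $I$ and continuous $f$ on $\mathcal G$,
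$$\int_If(\mathbb G^{(l)}_n(x))\,dx\to\int_I\int f\,d\Gamma^{(l)}_x\,dx .$$

By compactness of Young measures, *every* sequence of grids with these cell bounds has a subsequence satisfying Assumption 4.4. For $\mathbb G_n=h\mathbb Z/\sqrt n$, the limit is the uniformly shifted lattice $h\mathbb Z$. In general $\mathbb G_n(x)-y=\mathbb G_n(x+y/\sqrt n)$, so $\Gamma^{(l)}_x$ is shift invariant for almost every $x$. We choose a version that is invariant for all $x$.

The limit is described by a stationary model $\mathbb P_{x,a}$. It consists of grids $\mathbb G^{(l)}\sim\Gamma^{(l)}_{x^{(l)}}$ and a two-sided Brownian motion $\mathsf B$ with covariance matrix $a$ and $\mathsf B_0=0$, all independent. Component $l$ is observed whenever it hits a point of $\mathbb G^{(l)}$ other than the one it visited last. Let $Y^{(l)}=-\mathsf B^{(l')}_{L^{(l)}_0}$, and let $\rho^{(l)}$ be the first observed value of $\mathsf B^{(l)}$ after time zero.

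**Theorem 4.5.** *Let $X$ be elliptic and observed according to (4.1), and let Assumption 4.4 hold. Then Assumption 3.1 and Condition 3.2 hold with*
$$m_s=\mathbb E_{X_{s-},c_{s-}}[Y],\qquad V_t=\int_0^t\mathbb E_{X_s,c_s}[Y^\top c_sY]\,ds .$$
*For fixed $\Delta X_{S_p}$, the measure $\Phi_p$ is the law under $\mathbb P_{X_{S_p-},c_{S_p-}}$ of*
$$\Delta X_{S_p}\cdot Y\quad\text{for a co-jump},\qquad\Delta X^{(l)}_{S_p}\big(Y^{(l)}+\rho^{(l')}\big)\quad\text{if only component $l$ jumps}.$$
*The same holds for a single elliptic process observed on one grid, that is, for $X^{(1)}=X^{(2)}$.*

**Example 4.6.** For regular grids $h_l\mathbb Z/\sqrt n$, symmetry gives $m=0$. The variable $Y^{(l)}+\rho^{(l')}$ is a difference of two grid points. An idiosyncratic jump of $X^{(1)}$ therefore contributes a term with values in the lattice $\Delta X^{(1)}_{S_p}h_2\mathbb Z$. Under exogenous sampling, the corresponding term is mixed normal. ∎

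**Example 4.7.** Consider one process. Under $\mathbb P_{x,a}$, let $\ell$ be the length of the cell that contains the origin. By shift invariance, the origin is uniformly placed in this cell. Given that its distance to the lower endpoint is $\ell y$, that endpoint was visited last with probability $1-y$. Hence $Y=\ell\zeta$, where $\zeta$ is independent of $\ell$ and has density $(1-|y|)^+$. The normalized error of realized variance converges stably to
$$\int_0^t\Big(\tfrac23\,c_s\,\mathbb E_{X_s}[\ell^2]\Big)^{1/2}dW'_s+2\sum_{S_p\le t}\Delta X_{S_p}\,\ell_p\,\zeta_p ,$$
where $\ell_p$ has the law of $\ell$ at $x=X_{S_p-}$.

This is the form conjectured by Vetter and Zwingmann (2017) for random characteristics and irregular grids, and it allows infinite activity. Their rule differs from (4.1) after an overshoot. It gives the same limit whenever its times do not accumulate; see the end of Appendix E. ∎

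# Appendix

## A Preliminaries and some notation

Constants $K$ may change from line to line. The estimates in probability in Appendices A and B and in Lemma C.1 remain valid when the horizon $1$ is replaced by $1\wedge\theta_j$. Since $\mathbb P(\theta_j>1)\to1$, we prove them as if the bounds of Assumption 2.1 held everywhere, with one function $e$.

We use Lenglart's inequality in the following form (Jacod and Shiryaev 2003, Lemma I.3.30). Let $P$ and $Q$ be adapted, increasing and null at zero, with $Q$ continuous. If $\mathbb EP_T\le\mathbb EQ_T$ for all stopping times $T\le1$, then $\mathbb P(P_1>x)\le y/x+\mathbb P(Q_1\ge y)$.

For $\varepsilon\le1$, write
$$X=X_0+C+B^\varepsilon+M^\varepsilon+J^\varepsilon .$$
Here $J^\varepsilon$ is the sum of the jumps larger than $\varepsilon$, $M^\varepsilon$ is the compensated sum of the others, and $B^\varepsilon=\int b^\varepsilon_s\,ds$ with $|b^\varepsilon|\le K_\varepsilon$.

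Set $\|H\|^2=\int_0^1|H_s|^2ds$. If $R=M+B$, where $M$ is a local martingale with continuous predictable bracket and $B$ has finite variation, set $\|R\|_*=\langle M\rangle_1^{1/2}+\int_0^1|dB|$. Stopping $M$ when its bracket reaches $y^2$ and applying Doob's inequality gives, for all increasing stopping times $T_i\le1$,
$$\mathbb P\Big(\sum_i\sup_{T_i\le t\le T_{i+1}}|R_t-R_{T_i}|^2>(x+y)^2\Big)\le\frac{4y^2}{x^2}+\mathbb P(\|R\|_*\ge y).\tag{A.1}$$

For predictable $H$, the process $\sum_{s\le\cdot}|H_s|1_{\{|\Delta X_s|>\varepsilon\}}$ has a compensator bounded by $K_\varepsilon\|H\|$. Also $X-M^\varepsilon=X_0+C+B^1+(M^1-M^\varepsilon)+J^1$. By Lenglart's inequality,
$$\Big\|\int H\cdot dX\Big\|_*\ \text{ and }\ \Big\|\int H\cdot d(X-M^\varepsilon)\Big\|_*\ \text{ are bounded, or small, in probability whenever }\|H\|\text{ is},\tag{A.2}$$
uniformly in $\varepsilon$.

If $\varphi$ is progressively measurable and $\mathbb E[\varphi_s\mid\mathcal F_{(s-h)^+}]=0$, then values at distance at least $h$ are orthogonal. Thus
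$$\mathbb E\Big[\Big|\int_0^t\varphi_s\,ds\Big|^2\Bigm|\mathcal F_0\Big]\le2h\int_0^1\mathbb E[|\varphi_s|^2\mid\mathcal F_0]\,ds.\tag{A.3}$$

The next lemma takes the place of moment estimates obtained by conditioning on the observation times.

**Lemma A.1.** *Fix $l$ and write $L=L^{(l)}$. Let $M$ be a real square-integrable martingale with $d\langle M\rangle_s\le a\,ds$, and set*
$$P_t=n\int_0^t(M_s-M_{L_s})^2ds,\qquad Q_t=n\int_0^t([M]_s-[M]_{L_s})\,ds .$$
*Then $\mathbb E|P_T-Q_T|\le\frac23\mathbb EQ_T+86\,a\,\mathbb EA_n(T)$ for every stopping time $T\le1$.*

*Proof.* Let $t_j$ be the observation times of component $l'$, and let $\sigma_j$ be the first observation of component $l$ at or after $t_j$. Then $L_s=t_j$ exactly when $s\in(\sigma_j,\sigma_{j+1}]$. Put $\tau_j=\sigma_{j+1}$ if $\sigma_j<t_{j+1}$, and $\tau_j=t_{j+1}$ otherwise. This is a stopping time, and
$$(t_j,\tau_j]=(t_j,t_{j+1}]\cup(\sigma_j,\sigma_{j+1}].$$
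Each $s$ lies in at most two of these intervals. Their left endpoints are at least $L_s$, and one of them equals $L_s$.

Now replace $t_j,\tau_j$ by $t_j\wedge T,\tau_j\wedge T$, and set $\bar P=n\sum_j\int_{t_j}^{\tau_j}(M_s-M_{t_j})^2ds$. The last observation gives
$$n\sum_j(\tau_j-t_j)^2\le4A_n(T).\tag{A.4}$$
With $I^j_s=\int_{t_j}^s(M_{u-}-M_{t_j})\,dM_u$, we have $(M_s-M_{t_j})^2=[M]_s-[M]_{t_j}+2I^j_s$. Setting $\Theta=2n\sum_j\int_{t_j}^{\tau_j}|I^j_s|\,ds$, we obtain
$$|P_T-Q_T|\le\Theta,\qquad\bar P\le2Q_T+\Theta .$$
All these variables are integrable.

Doob's inequality gives $n\,\mathbb E\sum_j\sup_{t_j\le s\le\tau_j}|I^j_s|^2\le4a\,\mathbb E\bar P$. By the Cauchy–Schwarz inequality and (A.4),
$$\mathbb E\Theta\le8\big(a\,\mathbb E\bar P\ \mathbb EA_n(T)\big)^{1/2}\le\tfrac14\mathbb E\bar P+64a\,\mathbb EA_n(T)\le\tfrac12\mathbb EQ_T+\tfrac14\mathbb E\Theta+64a\,\mathbb EA_n(T).$$
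Rearranging proves the claim. ∎

By Lenglart's inequality, $P_1$ is therefore bounded, or small, in probability whenever $Q_1+aA_n(1)$ is. The same holds with $P$ and $Q$ interchanged. By (2.1) and Fubini's theorem,
$$Q_1=n\int_{(0,1]}(U^{(l')}_u-u)\,d[M]_u,\qquad A_n(1)=n\sum_l\int_0^1(U^{(l)}_u-u)\,du.\tag{A.5}$$

**Lemma A.2.** *Let $X$ be elliptic. Let $H$ be predictable and locally bounded, $T$ a finite stopping time and $R=\int_T^\cdot H\cdot dX$. If $T'$ is the first time after $T$ at which $|R|\ge r$, then*
$$\mathbb E\Big[\int_T^{T'\wedge(T+1)}|H_s|^2ds\Bigm|\mathcal F_T\Big]\le K_r .$$

*Proof.* Take a compactly supported $\phi\in C^2$ with $\phi(x)=x^2$ on $[-r,r]$. In Itô's formula for $\phi(R)$, expand to second order for the jumps of $X$ of size at most $\varepsilon$, and use the boundedness of $\phi$ for the others. On $(T,T']$ the compensator of $\phi(R)$ then has density at least
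$$H^\top cH-K_re(\varepsilon)|H|^2-K_{r,\varepsilon}(1+|H|).$$
For a small fixed $\varepsilon$, this is at least $|H|^2/K-K_r$. Since $\phi$ is bounded, localization and monotone convergence give the claim. ∎

## B Proof of Theorem 2.2

Put $M=C+M^1$, so that $X-X_0=M+B^1+J^1$. We have $\|Y^n(B^1)\|^2\le K\pi_nA_n(1)$. With probability tending to one, no window contains two jumps of $J^1$, and then
$$\|Y^n(J^1)\|^2=D_n(\infty)-D_n(1).\tag{B.1}$$
Apply Lemma A.1 to $M^{(l')}$ for $l=1,2$. By (A.5), the sum of the two variables $Q_1$ lies between $D_n(1)$ and $D_n(1)+KA_n(1)$.

If $A_n(1)+D_n(\infty)=O_P(1)$, it follows that $\|Y^n(X)\|=O_P(1)$. The first claim now follows from (2.2), (A.2) and (A.1).

Conversely, let $\sup_t|Z^n_t|=O_P(1)$. Lemma A.2 gives
$$\mathbb P(\|Y^n(X)\|^2>x)\le K_r/x+\mathbb P(\sup_t|Z^n_t|\ge r),$$
so $\|Y^n(X)\|=O_P(1)$.

Let $H=Y^{n,(l)}(X)$ and $R=\int H\,dX^{(l')}$. On an observation interval $(u,v]$ of component $l$, Itô's formula and ellipticity yield
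$$H_s^2\ge2\sqrt n\,(R_{s-}-R_u)+n(s-u)/K .$$
Integrating over $(u,v]$ and using Young's inequality gives
$$n(v-u)^2\le K\int_u^vH_s^2\,ds+K\sup_{u\le s\le v}|R_s-R_u|^2 .$$
Summing over the intervals, (A.1) and (A.2) show that $A_n(1)=O_P(1)$.

Next suppose that $\Delta X^{(l)}_S\neq0$. By (2.1) and $\pi_n\to0$, the process $n^{-1/2}Y^{n,(l')}(X)$ approaches $\Delta X^{(l)}_S$ uniformly on $(S,U^{(l)}_S]$. Hence $n(U^{(l)}_S-S)=O_P(1)$, and so $D_n(\infty)-D_n(1)=O_P(1)$. By (B.1), $\|Y^n(M)\|=O_P(1)$. Lemma A.1 finally gives $D_n(1)=O_P(1)$. ∎

## C Proof of Theorem 3.3

Define
$$Z^{n,\varepsilon}_t=N^n_t+\int_0^tY^n_s\cdot b^\varepsilon_s\,ds+\sum_{S_p\le t,\ |\Delta X_{S_p}|>\varepsilon}\xi^n_p .$$

**Lemma C.1.** *Under Assumption 3.1 the following hold.*

*(a) $\sqrt n\,\pi_n\to0$ in probability. The processes $\int_0^\cdot|Y^n_s|^2ds$, $\langle N^n\rangle$ and $N^n$ are C-tight, and $\xi^n_p=O_P(1)$ for each $p$.*

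*(b) There are semimartingales $R^{n,\varepsilon}$ with $\lim_{\varepsilon\to0}\limsup_n\mathbb P(\|R^{n,\varepsilon}\|_*>\eta)=0$ for all $\eta>0$, such that $\mathbb P(Z^n_t=Z^{n,\varepsilon}_t+R^{n,\varepsilon}_t)\to1$ for fixed $t$ and $\varepsilon$.*

*(c) $\sqrt n\,(HY^n_t-\overline{HY}^n_t)\to0$ in probability for fixed $t$.*

*Proof.* (a) An observation interval of length at least $\eta/\sqrt n$ makes $A_n$ increase by $\eta^2/2$ within time $\eta/\sqrt n$. C-tightness therefore gives $\sqrt n\,\pi_n\to0$.

In the notation of Lemma A.1, let $o_j=\sup_{t_j\le s\le\tau_j\wedge1}|C_s-C_{t_j}|$. The Burkholder–Davis–Gundy inequality, (A.4) and Lenglart's inequality give $n\sum_jo_j^4=O_P(1)$. For $u<v$, let $d_j$ be the length of $(\sigma_j,\sigma_{j+1}]\cap[u,v]$. Then $n\sum_jd_j^2\le2(A_n(v)-A_n(u))$, and
$$\int_u^v|Y^{n,(l)}_s|^2ds\le n\sum_jo_j^2d_j\le\Big(n\sum_jo_j^4\Big)^{1/2}\big(2(A_n(v)-A_n(u))\big)^{1/2}.$$
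This proves C-tightness of the first two processes. That of $N^n$ follows because it is a time-changed Brownian motion.

The compensator bound preceding (A.2) shows that $Y^n_{S_p}=O_P(1)$. Since $n(\Delta X^{(l)}_{S_p})^2(U^{(l)}_{S_p}-S_p)\le D_n(\infty)$, the part of $\xi^n_p$ arising after $S_p$ is $O_P(1)$ as well.

(b) By (2.2) and linearity,
$$Z^n=N^n+\int Y^n\cdot b^\varepsilon ds+\Big[\int Y^n\cdot dJ^\varepsilon+\int Y^n(J^\varepsilon)\cdot dC\Big]+R^{n,\varepsilon},$$
where
$$R^{n,\varepsilon}=\int Y^n(X)\cdot dM^\varepsilon+\int Y^n(B^\varepsilon+M^\varepsilon)\cdot d(X-M^\varepsilon)+\int Y^n(J^\varepsilon)\cdot d(B^\varepsilon+J^\varepsilon).$$
By (2.1), the square bracket at time $t$ equals the sum of the $\xi^n_p$ in $Z^{n,\varepsilon}_t$, unless $J^\varepsilon$ jumps in $(t-2\pi_n,t]$. This exception has vanishing probability.

The first term of $R^{n,\varepsilon}$ has bracket at most $e(\varepsilon)\|Y^n(X)\|^2$, and $\|Y^n(X)\|=O_P(1)$ by Appendix B.

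For the second term, $\|Y^n(B^\varepsilon)\|^2\le K_\varepsilon\pi_nA_n(1)\to0$. By Lemma A.1 and (A.5), $\|Y^n(M^\varepsilon)\|$ is small in probability when $D_n(\varepsilon)+e(\varepsilon)A_n(1)$ is. Assumption 3.1 and (A.2) then give the required bound.

In the third term, the integral against $J^\varepsilon$ vanishes with probability tending to one. The integral against $B^\varepsilon$ has total variation $O_P(\sqrt n\,\pi_n)$ for fixed $\varepsilon$.

(c) Choose deterministic $h_n=o(n^{-1/2})$ with $\mathbb P(2\pi_n\le h_n)\to1$. On this event the difference is at most $3\sqrt n$ times the squared oscillation of $X$ on $[t-h_n,t]$. That squared oscillation is $O_P(h_n)$. ∎

### C.1 Sufficiency

For uniformly bounded complex random variables, write $\zeta_n\rightsquigarrow_s\zeta$ if $\mathbb E[\Psi(\zeta_n-\zeta)\mid\mathcal F_s]\to0$ in probability for every bounded $\Psi$. This relation is preserved under multiplication by a fixed bounded variable and under uniform $L^1$-approximation.

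It also has a product rule. If $s\le t$ and $\zeta_n$ is $\mathcal F_t$-measurable up to $o_P(1)$, then
$$\zeta_n\rightsquigarrow_s\zeta,\quad\zeta_n'\rightsquigarrow_t\zeta'\quad\Longrightarrow\quad\zeta_n\zeta_n'\rightsquigarrow_s\zeta\zeta'.\tag{C.1}$$
To see this, write the difference as $\zeta_n(\zeta_n'-\zeta')+\zeta'(\zeta_n-\zeta)$ and condition the first term on $\mathcal F_t$.

*Step 1: the limits in Condition 3.2.* For every partition $(s_i)$,
$$\sum_i\frac{\big|\int_{s_{i-1}}^{s_i}Y^n_s\,ds\big|^2}{s_i-s_{i-1}}\le\|Y^n\|^2=O_P(1).$$
The corresponding sums for the limit in (i) increase along dyadic partitions and are bounded in probability. The limit thus has a square-integrable derivative $m$, which we choose predictable.

Approximation by step processes gives, for every measurable process $H$ with $\|H\|<\infty$,
$$\sup_{t\le1}\Big|\int_0^tH_s\cdot(Y^n_s-m_s)\,ds\Big|\xrightarrow{\ \mathbb P\ }0.\tag{C.2}$$
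The limit $V$ is continuous by C-tightness. Put $\widetilde N^n=\int(Y^n-m)\cdot dC$. Then (C.2) shows that $\langle\widetilde N^n\rangle\to\widetilde V$ uniformly in probability.

The sequence $\xi^n_p$ is tight, and by (iii) the expectations $\mathbb E[\Psi e^{iu\xi^n_p}1_{\{S_p\le1\}}]$ converge. Hence $\xi_p^n$ converges stably to a kernel $\Phi_p$ (Häusler and Luschgy 2015, Chapter 3). Testing against events in $\mathcal F_s$ identifies the limit in (iii), so that
$$e^{iu\xi^n_p}1_{\{s<S_p\le1\}}\rightsquigarrow_s\int e^{iux}\Phi_p(dx)\,1_{\{s<S_p\le1\}}.\tag{C.3}$$

*Step 2: the continuous part.* We claim that
$$e^{iu(\widetilde N^n_t-\widetilde N^n_s)}\rightsquigarrow_se^{-u^2(\widetilde V_t-\widetilde V_s)/2}.\tag{C.4}$$
Stop $\widetilde N^n$ at the time $T_n$ when its bracket reaches $k$. Let $\mathcal E^n$ be the stochastic exponential of $iu$ times its increments after $s$. It is a bounded martingale, and the sequence $\mathcal E^n$ is C-tight.

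For bounded $\Psi'$, put $M_r=\mathbb E[\Psi'\mid\mathcal F_r]$. By the Kunita–Watanabe inequality, $d\langle C,M\rangle_r=H_r\,dr$ with $\|H\|<\infty$. Then
$$\mathbb E[\Psi'(\mathcal E^n_t-1)\mid\mathcal F_s]=iu\,\mathbb E\Big[\int_{s\wedge T_n}^{t\wedge T_n}\mathcal E^n_r\,H_r\cdot(Y^n_r-m_r)\,dr\Bigm|\mathcal F_s\Big].$$
The integral tends to zero in probability, by (C.2) and the C-tightness of $\mathcal E^n$. It is dominated by $K_{k,u}\langle M\rangle_1^{1/2}$, so it tends to zero in $L^1$.

Take $\Psi'=\Psi1_{\{\widetilde V_1<k\}}e^{-u^2(\widetilde V_t-\widetilde V_s)/2}$. This proves (C.4) on $\{\widetilde V_1<k\}$, and we let $k\to\infty$.

*Step 3: joint convergence.* Fix $\varepsilon$ and split $(s,t]$ into $k$ equal blocks $(s_{i-1},s_i]$. Define
$$\zeta^n_i=\begin{cases}e^{iu(\widetilde N^n_{s_i}-\widetilde N^n_{s_{i-1}})}&\text{if $J^\varepsilon$ does not jump in block $i$},\\ e^{iu\xi^n_p}&\text{if $S_p$ is its only jump time there},\\0&\text{otherwise}.\end{cases}$$
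These cases do not depend on $n$. By (C.3) and (C.4), each $\zeta^n_i$ converges in the sense of $\rightsquigarrow_{s_{i-1}}$. It is $\mathcal F_{s_i}$-measurable up to $o_P(1)$, since $\pi_n\to0$ and almost surely no jump occurs at $s_i$. By (C.1), the product over $i$ converges in the sense of $\rightsquigarrow_s$ to the product of the limits.

As $k\to\infty$, the third case has vanishing probability. The increments of $\widetilde N^n$ omitted in the second case are negligible by C-tightness. Finally, $\int Y^n\cdot b^\varepsilon ds\to\int m\cdot b^\varepsilon ds$ by (C.2). We obtain
$$e^{iu(Z^{n,\varepsilon}_t-Z^{n,\varepsilon}_s)}\rightsquigarrow_s\widetilde{\mathbb E}\big[e^{iu(Z^\varepsilon_t-Z^\varepsilon_s)}\mid\mathcal F\big],$$
where
$$Z^\varepsilon_t=\int_0^tm\cdot d(X-M^\varepsilon)+W'_{\widetilde V_t}+\sum_{S_p\le t,\ |\Delta X_{S_p}|>\varepsilon}(\xi_p-m_{S_p}\cdot\Delta X_{S_p}).$$

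*Step 4: small jumps.* The argument of Step 3 also shows that $Z^{n,\varepsilon}_t-Z^{n,\varepsilon'}_t$ converges in law to $Z^\varepsilon_t-Z^{\varepsilon'}_t$. By Lemma C.1(b), $Z^\varepsilon_t$ is therefore Cauchy in probability as $\varepsilon\to0$. Since $\int m\cdot dM^\varepsilon\to0$, its limit is (3.1).

The same lemma yields (3.2) for $f(x)=e^{iux}$. Tightness and approximation by trigonometric polynomials extend it to all bounded continuous $f$. Applying (C.1) to successive increments gives stable convergence of the finite-dimensional distributions. Lemma C.1(c) completes the proof of (a).

### C.2 Necessity

Fix $p$ and $s$, and split $(s,1]$ into $k$ equal blocks. Write $\Delta_i$ for increments over block $i$. By Lemma C.1,
$$\sum_i1_{\{S_p\in(s_{i-1},s_i]\}}e^{iu\Delta_iZ^n}-e^{iu\xi^n_p}1_{\{s<S_p\le1\}}\to0$$
in $L^1$, as first $n\to\infty$ and then $k\to\infty$. Multiply the sum by $\Psi$ and condition on $\mathcal F_s$. For fixed $k$, the result converges by the hypothesis and the tower property. Thus the sequence in Condition 3.2(iii) is Cauchy in $L^1$.

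Now fix $v\in\mathbb R^2$ and $\eta>0$. Split $[0,t]$ into $k$ equal blocks, and put
$$M^n=N^n+v\cdot C,\qquad\zeta_i=(\Delta_iZ^n+v\cdot\Delta_iC)^2\wedge\eta .$$
We first show that, for $x>0$,
$$\lim_{\eta\to0}\limsup_{k\to\infty}\limsup_{n\to\infty}\mathbb P\Big(\Big|\sum_i\zeta_i-\langle M^n\rangle_t\Big|>x\Big)=0.\tag{C.5}$$
The map $(y_i)\mapsto(\sum_iy_i^2\wedge\eta)^{1/2}$ is subadditive, so we may treat the terms in Lemma C.1(b) separately.

- The contribution of $R^{n,\varepsilon}$ is small for small $\varepsilon$, uniformly in $k$ and $\eta$, by (A.1).
- For fixed $\varepsilon$, the jump terms contribute at most $\sqrt\eta$ times the number of jumps of $J^\varepsilon$.
- The drift contributes $O_P(k^{-1/2})$.
- For $M^n$, C-tightness makes the truncation inactive with high probability when $k$ is large. The difference $\sum_i(\Delta_iM^n)^2-\langle M^n\rangle_t$ is the terminal value of a continuous local martingale. Its bracket is at most $4\langle M^n\rangle_t$ times the squared modulus of continuity of $M^n$ at $1/k$, so it is small.

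This proves (C.5).

Stopping when the partial sums of the $\zeta_i$ first exceed $y$ gives
$$\mathbb P\Big(\Big|\sum_i\big(\zeta_i-\mathbb E[\zeta_i\mid\mathcal F_{s_{i-1}}]\big)\Big|>x\Big)\le\frac{\eta(y+\eta)}{x^2}+\mathbb P\Big(\sum_i\zeta_i>y\Big).$$
So (C.5) remains true with $\mathbb E[\zeta_i\mid\mathcal F_{s_{i-1}}]$ in place of $\zeta_i$.

For fixed $k$ and $\eta$, these conditional expectations converge in probability. Indeed, the hypothesis with $\Psi=e^{iuv\cdot\Delta_iC}$ gives convergence of the conditional characteristic functions of the tight variables $\Delta_iZ^n+v\cdot\Delta_iC$. Hence $\langle N^n+v\cdot C\rangle_t$ is Cauchy in probability.

Taking $v=0$ gives Condition 3.2(ii). Polarization gives convergence of $\int_0^tc_sY^n_s\,ds$ for every $t$. Since $\|Y^n\|=O_P(1)$, approximating $c^{-1}$ by step processes gives Condition 3.2(i). ∎

## D Proofs of Proposition 3.5 and Theorem 4.2

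*Proof of Proposition 3.5.* Write $S=S_p$. A predictable set that is null for $\mathbb P\otimes ds$ almost surely contains no jump time, because $\nu$ is absolutely continuous in time. For bounded $\Psi$, the Radon–Nikodym theorem thus gives $w\in L^1(\mathbb P\otimes ds)$ such that
$$\mathbb E[\Psi H_S1_{\{S\le1\}}]=\mathbb E\int_0^1H_rw_r\,dr$$
for all bounded predictable $H$. In particular, $\chi^n_S$ is tight.

Fix $y$ and put $\varphi^n_r=g(\chi^n_r,y)-\bar g_r(y)$. Testing against $\mathcal F_s$-measurable variables bounded by one gives
$$\mathbb E\big|\mathbb E[\Psi\varphi^n_S1_{\{s<S\le1\}}\mid\mathcal F_s]\big|\le\mathbb E\Big|\int_s^1\varphi^n_rw_r\,dr\Big|.$$
The right side tends to zero, as we see by approximating $w$ with step processes. Next approximate $\kappa$ by finitely valued variables and absorb their indicators into $\Psi$. Tightness and continuity yield
$$g(\chi^n_S,\kappa)1_{\{s<S\le1\}}\rightsquigarrow_s\bar g_S(\kappa)1_{\{s<S\le1\}}.$$

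It remains to treat $\zeta_n=\big(e^{iu\xi^n_p}-\mathbb E[e^{iu\xi^n_p}\mid\mathcal F_S]\big)1_{\{s<S\le1\}}$. For each $\delta>0$, it is $\mathcal F_{S+\delta}$-measurable up to $o_P(1)$. We may thus replace $\Psi$ by $\mathbb E[\Psi\mid\mathcal F_{S+\delta}]$, and then, by right-continuity, by $\mathbb E[\Psi\mid\mathcal F_S]$. For this last variable the conditional expectation given $\mathcal F_s$ vanishes. Hence $\zeta_n\rightsquigarrow_s0$. ∎

*Proof of Theorem 4.2.* After stopping $X$ at $\theta_j$, we may assume global bounds.

Monotonicity and Assumption 4.1(i) show that $A_n$ is C-tight. By (A.5), $\mathbb E[D_n(\varepsilon)\mid\mathcal F_0]\le e(\varepsilon)A_n(1)$ for $\varepsilon\le1$. Likewise, the sum of $n(U^{(l)}_s-s)$ over the jumps larger than one has conditional mean at most $KA_n(1)$. This proves Assumption 3.1.

Take $h_n$ as in the proof of Lemma C.1(c). We work on the $\mathcal F_0$-measurable event $\{2\pi_n\le h_n\}$ and write $s'=(s-h_n)^+$. Since $\mathbb E[Y^n_s\mid\mathcal F_{s'}]=0$, inequality (A.3) bounds the conditional second moment of $\int_0^tY^n_sds$ by $Kh_nA_n(1)$. So $m=0$.

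The process
$$\varphi_s=(Y^n_s)^\top c_{s'}Y^n_s-n\sum_{l,k}c^{lk}_{s'}\int_{L^{(l)}_s\vee L^{(k)}_s}^sc^{l'k'}_r\,dr$$
is also centred given $\mathcal F_{s'}$, and $\mathbb E[\varphi_s^2\mid\mathcal F_0]\le Knh_n\operatorname{tr}\Lambda^-_s$. By (A.3), its integral has conditional second moment at most $Knh_n^2A_n(1)\to0$.

We may replace $c_{s'}$ and $c_r$ by $c_s$, because $c$ is càdlàg and both $A_n$ and $\int|Y^n|^2ds$ are C-tight. Thus
$$\langle N^n\rangle_t=\int_0^tc^{11}c^{22}\,dA_n+\int_0^t(c^{12})^2\,dA_n'+o_P(1)\to V_t .$$

For the jumps we use a standard fact. Let $M^n$ be continuous local martingales that vanish up to stopping times $T_n$. Suppose that $\langle M^n\rangle_\infty=v_n+o_P(1)$, where $v_n\ge0$ is $\mathcal F_{T_n}$-measurable and $O_P(1)$. Stopping the exponential martingale when the bracket reaches $v_n+1$ shows that
$$\mathbb E[e^{iM^n_\infty}\mid\mathcal F_{T_n}]=e^{-v_n/2}+o_P(1).\tag{D.1}$$

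The process $\chi^n=(Y^n,\Lambda^+)$ is predictable and tight under $\mathbb P\otimes ds$. Applying (D.1) after $S_p$ gives the representation in Proposition 3.5, with $\kappa=(\Delta X_{S_p},c_{S_p})$ and
$$g(\chi^n_s,(x,a))=\exp\big(iu\,x\cdot Y^n_s-\tfrac{u^2}2q(x,a,\Lambda^+_s)\big).$$
By (A.3), we may replace this process by its conditional expectation given $\mathcal F_{s'}$ when taking time averages. By (D.1), applied under $\mathbb P\otimes ds$, that conditional expectation is asymptotically
$$\exp\big(-\tfrac{u^2}2\big[q(x,c_{s-},\Lambda^-_s)+q(x,a,\Lambda^+_s)\big]\big).$$
Assumption 4.1(ii) and step approximation of $c$ now give the required law of large numbers.

If $c$ is continuous, include $c_s$ in $\chi^n_s$, use it in place of $a$, and take $\kappa=\Delta X_{S_p}$. The last display then depends only on $\Lambda^-_s+\Lambda^+_s$. ∎

## E Proof of Theorem 4.5

Remove the jumps larger than $j$ and continue $X$ after $\theta_j$ by an independent Brownian motion. Outside an event of small probability, this changes nothing on $[0,1]$. We may therefore assume global bounds, including ellipticity, and bounded jumps. Then $W=\int c^{-1/2}dC$ is a Brownian motion.

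For fixed $k$ and any finite stopping times $T_n$,
$$\sqrt n\sup_{r\le k/n}\big|(X-C)_{T_n+r}-(X-C)_{T_n}\big|\xrightarrow{\ \mathbb P\ }0.\tag{E.1}$$
Indeed, $M^\varepsilon$ contributes a second moment of at most $4ke(\varepsilon)$. The drift contributes at most $K_\varepsilon k/\sqrt n$, and $J^\varepsilon$ jumps with probability at most $K_\varepsilon k/n$.

*Step 1: durations.* Component $l$ is observed at the latest when it has moved by $2K_0/\sqrt n$. Apply Lemma A.2 with $H$ equal to $\sqrt n$ times the $l$-th unit vector. Markov's inequality and iteration give, for large $n$ and all finite stopping times $T$,
$$\mathbb P\big(\text{component $l$ is not observed in }(T,T+k/n]\mid\mathcal F_T\big)\le Ke^{-k/K}.$$
Hence $n(U^{(l)}_T-T)$ has bounded conditional moments. Also $n(s-L^{(l)}_s)$ has an exponential tail, uniformly in $s$ and $n$.

The density of $A_n$ is thus bounded in $L^2(\mathbb P\otimes ds)$. Moreover, $\mathbb ED_n(\varepsilon)\le Ke(\varepsilon)$ and $\mathbb ED_n(\infty)\le K$. This proves $\pi_n\to0$ and Assumption 3.1. Splitting according to the window length and using the Cauchy–Schwarz inequality gives
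$$\sup_{n,s}\mathbb E|Y^n_s|^4<\infty.\tag{E.2}$$

*Step 2: the state as a function of the recent path.* Let $z$ be the level of component $l$ just before $s$, and set
$$\alpha^{(l)}_s=\sqrt n(X^{(l)}_{s-}-z^-),\qquad\beta^{(l)}_s=\sqrt n(z^+-X^{(l)}_{s-}).$$
These are non-negative, and their sum lies in $[2/K_0,2K_0]$. The *state* $\chi^n_s=(Y^n_s,\alpha_s,\beta_s)$ is predictable. Let $\chi$ be its analogue at time zero in the stationary model.

Let $\omega:[-k,0]\to\mathbb R^2$ be continuous and $\mathbb G\in\mathcal G^2$. Call the pair *good* if it has the following properties.

(a) No point of $\mathbb G^{(l)}$ is an endpoint value or a local extreme value of $\omega^{(l)}$, and $\omega$ avoids $\mathbb G^{(1)}\times\mathbb G^{(2)}$.

(b) Each $\omega^{(l)}$ oscillates by more than $2K_0$ on both halves of $[-k,0]$.

Let $v_1$ be the first visit of $\omega^{(l)}$ to its grid, and let $v_{i+1}$ be the first visit after $v_i$ to a different grid point. By (b), the times $v_i$ with $i\ge2$ of the two components determine both windows at zero. They therefore define a state $\chi(\omega,\mathbb G)$.

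Suppose that càdlàg paths $\omega_n$ converge uniformly to $\omega$ and that $\mathbb G_n\to\mathbb G$, where $(\omega,\mathbb G)$ is good. Run (4.1) on $\omega_n$, starting from any level whose neighbours enclose the starting value. We claim that the state at zero, with $Y$ computed from $\omega_n$, converges to $\chi(\omega,\mathbb G)$.

For large $n$, the initial level is an endpoint of the cell containing the starting value. By (a), the limit path crosses its grid point immediately after each $v_i$, and the overshoots of $\omega_n$ tend to zero. So there is either no observation or one observation near $v_1$, after which the level is the grid point visited at $v_1$. By induction, the subsequent observation times and levels converge to $v_i$ and $\omega^{(l)}(v_i)$, $i\ge2$. By (a), the limiting times of the two components are distinct, so their order is eventually preserved. This proves the claim.

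Let $\mathsf B$ be a Brownian motion with non-degenerate covariance $a$, started from zero at time $-2k$. For every fixed $\mathbb G$, it satisfies (a) on $[-k,0]$ almost surely, since points are polar in the plane. Property (b) fails with probability at most $\delta_k\to0$, uniformly over the compact range of $c$. For bounded uniformly continuous $g$, define
$$f_k(\mathbb G,a)=\mathbb E\big[g(\chi(\mathsf B,\mathbb G))1_{\{\text{(b) holds}\}}\big].$$
This function is continuous, by the claim and dominated convergence.

Fix $s>0$ and put $s_k=s-2k/n$. By (E.1) and the existence of left limits of $c$, the magnified paths of $X$ and $C$ on $[s_k,s]$ differ by $o_P(1)$, uniformly, from the magnified path of $c_{s_k}^{1/2}W$. The pair $(\mathbb G_n(X_{s_k}),c_{s_k})$ lies in a compact set and is independent of the increments of $W$ after $s_k$. Skorokhod's representation along subsequences and the claim give
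$$\limsup_n\mathbb E\big|\mathbb E[g(\chi^n_s)\mid\mathcal F_{s_k}]-f_k(\mathbb G_n(X_{s_k}),c_{s_k})\big|\le K\delta_k.\tag{E.3}$$

*Step 3: averaging over the grids.* We show that if $\varphi_n\to0$ in the weak\* topology of $L^\infty(\mathbb R^2)$, then
$$\int_0^t\varphi_n(X_s)\,ds\xrightarrow{\ \mathbb P\ }0.\tag{E.4}$$

Let $f\ge0$ be continuous, compactly supported and non-zero, and put $r=\|f\|_{L^2}/\sqrt\pi$. By Brenier (1991) and McCann (1997), there is a convex $r$-Lipschitz function $\psi$ whose gradient transports $f^2dx$ to Lebesgue measure on the disc of radius $r$. Its Alexandrov Hessian satisfies $\det D^2\psi=f^2$ almost everywhere on $\{f>0\}$. Hence $\Delta\psi\ge2f$ in the sense of distributions.

Apply Itô's formula to mollifications of $\psi$. The second-order jump terms are non-negative by convexity. The increment of $\psi(X)$ and the first-order integral have conditional means bounded by $Kr$. Ellipticity therefore gives Krylov's estimate
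$$\mathbb E\Big[\int_s^1f(X_u)\,du\Bigm|\mathcal F_s\Big]\le K\|f\|_{L^2}.$$
Using a countable dense family of functions $f$, we see that the conditional expected occupation measure given $\mathcal F_s$ is almost surely absolutely continuous.

It follows that $\mathbb E[\int_s^{s'}\varphi_n(X_u)\,du\mid\mathcal F_s]\to0$ almost surely for all $s<s'\le1$. Split $[0,t]$ into $j$ equal blocks. The sum of the block integrals, each minus its conditional mean, has second moment at most $K/j$. This proves (E.4).

*Step 4: the law of large numbers.* Let $\bar f_k(x,a)$ be the integral of $f_k(\cdot,a)$ against $\Gamma^{(1)}_{x^{(1)}}\otimes\Gamma^{(2)}_{x^{(2)}}$. By Assumption 4.4 and the Stone–Weierstrass theorem, $f_k(\mathbb G_n(\cdot),a)\to\bar f_k(\cdot,a)$ in the weak\* topology. By (E.4) and step approximation of $c$,
$$\int_0^tf_k(\mathbb G_n(X_s),c_s)\,ds\xrightarrow{\ \mathbb P\ }\int_0^t\bar f_k(X_s,c_s)\,ds .$$
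By shift invariance, recentring at $\mathsf B_0$ leaves the grids with the same law and independent of the Brownian increments. Therefore $|\bar f_k(x,a)-\mathbb E_{x,a}g(\chi)|\le K\delta_k$.

Combine this with (A.3) for $h=2k/n$ and with (E.3), and let $k\to\infty$. We obtain
$$\int_0^tg(\chi^n_s)\,ds\xrightarrow{\ \mathbb P\ }\int_0^t\mathbb E_{X_{s-},c_{s-}}[g(\chi)]\,ds.\tag{E.5}$$
By (E.2), this extends to the first and second moments of $Y$. Step approximation of $c$ then gives Condition 3.2(i) and (ii), with the stated limits.

*Step 5: jumps.* Let $S=S_p$. For large $n$, every component that jumps at $S$ is observed at $S$. For a co-jump, this gives $\xi^n_p=\Delta X_S\cdot Y^n_S$.

If only component $l$ jumps, then $\xi^n_p=\Delta X^{(l)}_S(Y^{n,(l)}_S+\rho_n)$. Here $\rho_n$ is $\sqrt n$ times the increment of $C^{(l')}$ from $S$ to the next observation of component $l'$. By Step 1,
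$$\mathbb E[\rho_n\mid\mathcal F_S]=0,\qquad\mathbb E[\rho_n^2\mid\mathcal F_S]\le K .$$
Write $\alpha=\alpha^{(l')}_S$ and $\beta=\beta^{(l')}_S$. By (E.1), the distance from $\rho_n$ to $\{-\alpha,\beta\}$ tends to zero in probability, and hence in $L^1$. Comparing a bounded Lipschitz function $f$ with its affine interpolant at these two points gives
$$\mathbb E[f(\rho_n)\mid\mathcal F_S]=\frac{\beta f(-\alpha)+\alpha f(\beta)}{\alpha+\beta}+o_P(1).$$
The same formula holds exactly for $\rho^{(l')}$, given $\chi$, in the stationary model.

Proposition 3.5 now applies by (E.5). For $\kappa$ we take $\Delta X_S$ together with the indicators of the components that jump. This proves Condition 3.2(iii) and identifies $\Phi_p$.

*Step 6: one process.* For a single process, the proof is the same with one component throughout. The avoidance of $\mathbb G^{(1)}\times\mathbb G^{(2)}$ is not needed, Step 3 uses $\psi''=f$, and every jump is a co-jump. ∎

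Finally, consider the univariate rule of Vetter and Zwingmann (2017), which waits for the exit from the containing cell after an observation off the grid. Suppose its times do not accumulate. Steps 1, 3, 4 and 5 are unchanged, and only the coordinate $Y$ of the state is needed. In Step 2, the last value of $\omega_n$ observed before zero lies within $o(1)$ of a grid point, and afterwards the path stays between the neighbours of that point. For a good limit pair, this is the grid point last visited by $\omega$. So $Y$ has the same limit as before.
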